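\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype,enumerate}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\ein}{\boldsymbol{e}}
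\newcommand{\p}{\partial}

\title{A short proof of the global minimality of chiral skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of X.~Li on planar chiral
magnets with Dzyaloshinskii--Moriya strength $\kappa$, applied field $h$ and
anisotropy $A$: if $h>|A|$ and $4\kappa\sqrt h\le 3h-A$, then the minimizers of
degree $-1$ are the translates of one axisymmetric skyrmion. The known
calibration applies when the radial profile satisfies three triangle
inequalities. We show that the same inequalities produce the profile, because
two of them hold along every overshooting solution of the radial equation. The
proof needs no analysis of undershooting solutions and no asymptotic expansion
at infinity. One further lemma extends the theorem to $h+A>0$, $\kappa^2\le h$.
\end{abstract}

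\section{Introduction and main results}\label{sec:intro}

A chiral skyrmion is a localized magnetization pattern of nonzero degree that is
kept from collapsing by the Dzyaloshinskii--Moriya interaction (DMI). Whether
the pattern of least energy is axisymmetric was settled only recently, for
several potentials~\cite{Duan,DMSS,Li}. This paper gives a short proof of the
theorem of Li~\cite{Li}, which allows an applied field and a uniaxial anisotropy
at the same time.

Let $\kappa,h>0$ and $A\in\R$. For maps $\m=(m',m_3):\R^2\to\Sph$ in the class
$\cA=\{\m:\m-\ein_3\in H^1(\R^2;\R^3)\}$, the energy is
\[
E(\m)=\int_{\R^2}\frac12|D\m|^2-2\kappa\,m'\cdot\nabla m_3+W(\m)\dd x,
\qquad W(\m)=h(1-m_3)+\frac A2(1-m_3^2),
\]
and the degree is
\[
Q(\m)=\frac1{4\pi}\int_{\R^2}j_{\m}\dd x,\qquad
j_{\m}=\m\cdot\p_1\m\times\p_2\m .
\]
We write $\cA_{-1}=\{\m\in\cA:Q(\m)=-1\}$. The axisymmetric map
\begin{equation}\label{eq:M}
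\M(x)=\Big(\sin\theta(|x|)\,\frac{x}{|x|},\ \cos\theta(|x|)\Big),
\qquad \M(0)=-\ein_3,
\end{equation}
is governed by the radial equation
\begin{equation}\label{eq:ode}
(r\theta')'=\frac{\sin\theta\cos\theta}{r}-2\kappa\sin^2\theta
+r\sin\theta\,(h+A\cos\theta).
\end{equation}
A solution $\theta\in C([0,\infty))\cap C^\infty((0,\infty))$ of~\eqref{eq:ode}
is \emph{regular} if $\theta(0)=\pi$ and $\M$ is smooth at the origin. A
\emph{profile} is a regular solution with $0<\theta<\pi$ and $\theta'<0$ on
$(0,\infty)$, and $\theta(\infty)=0$.

\begin{theorem}[Li {\cite[Theorem~1.1]{Li}}]\label{thm:main}
Let $\kappa,h>0$ and $A\in\R$ satisfy
\begin{equation}\label{eq:range}
h>|A|,\qquad 4\kappa\sqrt h\le 3h-A .
\end{equation}
Then there is exactly one profile. Its map $\M$ is smooth and lies in
$\cA_{-1}$. A map $\m\in\cA_{-1}$ minimizes $E$ over $\cA_{-1}$ if and only if
$\m=\M(\cdot-x_0)$ almost everywhere for some $x_0\in\R^2$, and this $x_0$ is
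unique.
\end{theorem}

The method also covers a larger set of parameters.

\begin{theorem}\label{thm:larger}
The conclusions of Theorem~\ref{thm:main} hold whenever $h+A>0$ and
$0<\kappa\le\sqrt h$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(1)]
\item Condition~\eqref{eq:range} implies $\kappa<\sqrt h$, so
Theorem~\ref{thm:larger} contains Theorem~\ref{thm:main}. For $A=0$ it gives
\cite[Theorem~1.1]{Duan}, after the rotation of the target that exchanges
interfacial and bulk DMI.
\item Li also derives stability estimates for $\M$ \cite[Corollary~1.2]{Li}.
We do not revisit them.
\end{enumerate}
\end{remarks}

\paragraph{Relation to previous rigorous work}
For $A=0$, Melcher~\cite{Melcher} proved that minimizers exist when
$h>\kappa^2$, and Li and Melcher~\cite{LM} proved local minimality of the
axisymmetric skyrmion for large $h$. Ibrahim and Shimizu~\cite{IS} constructed
radial solutions for $h>|A|$ and proved their monotonicity in part of this range.

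Global minimality was obtained by Duan~\cite{Duan} for $A=0$, by Di Fratta,
Muratov, Simon and Slastikov~\cite{DMSS} for $h=0$, and by Li~\cite{Li}
under~\eqref{eq:range}. All three papers calibrate the energy by a weighted
Jacobian plus a divergence. We use this calibration, and we treat the case of
equality as in \cite[Proposition~3.3]{Li}. The calibration works when
\begin{equation}\label{eq:triangle}
|a-b|<S<a+b,\qquad\text{where}\quad
a=-\theta',\quad b=\frac{\sin\theta}{r},\quad S=\sqrt{2W(\M)} .
\end{equation}
For $A=0$, Duan reads~\eqref{eq:triangle} as three triangle inequalities and
proves them from linear equations whose sources change sign at most once
\cite[Lemma~3.2]{Duan}. For general $A$, Li uses such an equation for the upper
bound on $S$ and a crossing argument for the lower bound \cite[Section~5]{Li}.
Section~\ref{sec:barriers} builds on these computations.

Both authors construct the profile first and prove~\eqref{eq:triangle}
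afterwards, using a two-term expansion of $\theta'/\theta$ at infinity. Duan's
construction is a continuation argument that starts from~\cite{IS}. Li's is a
two-sided shooting argument \cite[Section~4]{Li}; this method is
classical~\cite{BLP} and was outlined for skyrmions in~\cite{KMV}. In~\cite{Li}
it requires a Bessel approximation for small initial slopes, a lemma excluding
degenerate turning points, and error estimates for large slopes on rescaled
intervals of growing length.

\paragraph{The argument}
We reverse the order and use the triangle inequalities to construct the profile.
Four observations remove the steps just listed.
\begin{enumerate}[(a)]
\item The function $S$ is concave in $m_3$. This one fact gives all the
monotonicity properties needed for~\eqref{eq:triangle}.
\item The inequality $a>|S-b|$ holds for every solution that decreases to zero
at a finite radius. It bounds the initial slopes of these solutions from below,
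and it forces the solution with the limiting slope to be a profile. Small slopes
and turning points need no separate study.
\item A decreasing solution that satisfies $a>S+b$ at a single radius must
overshoot. For large slopes this can be checked on a fixed rescaled interval.
\item The inequalities~\eqref{eq:triangle} themselves imply the decay of the
profile and all the bounds on the calibration. Its limits at the poles are never
needed.
\end{enumerate}

\paragraph{Outline of the paper}
Section~\ref{sec:pre} fixes notation and records two null Lagrangians.
Section~\ref{sec:criterion} derives minimality and rigidity
from~\eqref{eq:triangle}, which is proved in Section~\ref{sec:barriers}.
Section~\ref{sec:profile} constructs the profile and completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:larger} is used only for
Theorem~\ref{thm:larger}. Until then we assume~\eqref{eq:range}. The letter $C$
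denotes positive constants that depend only on $\kappa$, $h$ and $A$.

\section{Preliminaries}\label{sec:pre}

\subsection{The radial equation as a first-order system}
We have $W(\m)=\frac12S(m_3)^2$, where
\[
S(\xi)=\sqrt{(1-\xi)(2h+A+A\xi)},\qquad -1\le\xi\le1 .
\]
The second factor is positive on $[-1,1]$, since $h>0$ and $h+A>0$. With a dot
for $\dif/\dif\xi$,
\begin{equation}\label{eq:S}
S\dot S=-(h+A\xi),\qquad \ddot S=-\frac{(h+A)^2}{S^3}<0,\qquad
\frac tC\le S(\cos t)\le Ct\quad(0\le t\le\pi).
\end{equation}
Along a regular solution we write
\[
s=\sin\theta,\qquad c=\cos\theta,\qquad a=-\theta',\qquad b=s/r,\qquad S=S(c).
\]
Wherever $0<\theta<\pi$, equation~\eqref{eq:ode} gives
\begin{equation}\label{eq:system}
ra'=-a-cb+2\kappa s^2+rsS\dot S,\qquad rb'=-b-ca,\qquad S'=as\dot S,
\end{equation}
and hence
\begin{equation}\label{eq:pohozaev}
\big(r^2(a^2-b^2)\big)'=2ras\,\big(2\kappa s+rS\dot S\big).
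\end{equation}
The function $s=M_1(r,0)$ is smooth at $r=0$ and has derivative $-ca$. Therefore
$a$ and $b$ have a common limit $\alpha$ as $r\to0$, the \emph{center slope},
while $S\to S(-1)=2\sqrt h$.

\subsection{Two null Lagrangians}
The next lemma is standard; compare~\cite{Duan,DMSS,Li}. We use spherical
coordinates $\n=(\sin t\cos\psi,\sin t\sin\psi,\cos t)$ and the area form
$\omega=\sin t\dd t\wedge\dif\psi$. Recall that the derivative of a Sobolev map
vanishes almost everywhere on each of its level sets. In particular $D\m=0$
almost everywhere on $\{\m=\pm\ein_3\}$.

\begin{lemma}\label{lem:null}
Let $\m\in\cA$.
\begin{enumerate}[(i)]
\item If $\beta:\Sph\to\R$ is bounded, depends only on $n_3$, and is continuous
away from the poles, then
$\int_{\R^2}\beta(\m)j_{\m}\dd x=Q(\m)\int_{\Sph}\beta\,\omega$.
\item Let $Y:\Sph\to\R^2$ be continuous, and $C^1$ away from the poles, with
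$|Y|\le Ct^2$ and $|\dif Y|\le Ct$. Then $D(Y\circ\m)=\dif Y(\m)D\m$ almost
everywhere on $\{\m\ne\pm\ein_3\}$, and $D(Y\circ\m)=0$ almost everywhere else.
Moreover, $Y\circ\m\in W^{1,1}$ and $\int_{\R^2}\Div(Y\circ\m)\dd x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Weierstrass approximation and dominated convergence, we may assume that
$\beta$ is a polynomial in $n_3$. For constants the claim is the definition of
$Q$, so we may also assume $\int_{-1}^1\beta=0$. Then
$\int_\xi^1\beta=(1-\xi^2)g(\xi)$ with a polynomial $g$, and on $\Sph$
\[
\beta\,\omega=\dif\big(g(n_3)\sin^2t\dd\psi\big)
=\dif\big(g(n_3)n_1\big)\wedge\dif n_2-\dif\big(g(n_3)n_2\big)\wedge\dif n_1 .
\]
Thus $\beta(\m)j_{\m}$ is a difference of two Jacobians of maps in
$H^1(\R^2;\R^2)$. Each has integral zero, by density of $C_c^\infty$.

(ii) The map $Y$ is Lipschitz, so $Y\circ\m\in H^1_{\rm loc}$. On
$\{\m\ne\pm\ein_3\}$ the classical chain rule applies along almost every line
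parallel to an axis. On $\{\m=\ein_3\}$ and on $\{\m=-\ein_3\}$ the map
$Y\circ\m$ is constant. Since $t\le\frac\pi2|\n-\ein_3|$, both $Y\circ\m$ and
its derivative are integrable. The divergence has integral zero, again by
density.
\end{proof}

\section{Minimality and rigidity from the triangle inequalities}\label{sec:criterion}

\begin{proposition}\label{prop:calibration}
Let $\theta$ be a profile that satisfies~\eqref{eq:triangle} on $(0,\infty)$.
Then $\M\in\cA_{-1}$, and $E(\m)\ge E(\M)$ for all $\m\in\cA_{-1}$. Equality
holds if and only if $\m$ is almost everywhere a translate of $\M$.
\end{proposition}

\begin{proof}
At a point $\n\ne\pm\ein_3$ we represent linear maps $\R^2\to T_{\n}\Sph$ by
matrices in the positively oriented orthonormal frames
\[
\ein_r=(\cos\psi,\sin\psi),\quad \ein_\varphi=(-\sin\psi,\cos\psi)
\qquad\text{and}\qquad
\ein_t=\p_t\n,\quad \ein_\psi=\frac{\p_\psi\n}{\sin t}.
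\]
For $x\ne0$, the matrix of $D\M(x)$ is $J=\diag(-a,b)$.

\emph{The reference map.} From $a>S-b$ and~\eqref{eq:S} we get
$-\theta'\ge(1/C-1/r)\theta$, so $\theta$ decays exponentially. So do $b$, $S$
and $a<S+b$. Hence $\M\in\cA$, $D\M$ is bounded, and
$Q(\M)=-\frac12\int_0^\infty as\dd r=-1$. The Jacobian of $\M$ is $-ab<0$. At
the origin it is $-\alpha^2<0$, because $a+b>S$ gives $\alpha\ge\sqrt h$. Thus
$\M$ is a diffeomorphism from $\R^2$ onto $\Sph\setminus\{\ein_3\}$. Let $X$ be
its inverse.

\emph{The coefficients.} Define
\[
\beta=\frac{S^2-a^2-b^2}{2ab},\qquad p=a+\beta b,\qquad q=b+\beta a,\qquad y=qs .
\]
The inequalities~\eqref{eq:triangle} say that $|\beta|<1$. Since
$S^2-p^2=(1-\beta^2)b^2$ and $S^2-q^2=(1-\beta^2)a^2$, we obtain
\begin{equation}\label{eq:pq}
|p|\le S,\qquad |q|\le S .
\end{equation}
We have $2ry=r^2(S^2+b^2-a^2)$, so~\eqref{eq:system} and~\eqref{eq:pohozaev}
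give $(ry)'=r(S^2-2\kappa as^2)$. Therefore
\[
y'=\tfrac12(S^2+a^2-b^2)-2\kappa as^2=a\,(p-2\kappa s^2).
\]
From now on we regard all these quantities as functions of $t=\theta(r)$, and
thus as functions on $\Sph\setminus\{\pm\ein_3\}$. Then
$\dif y/\dif t=2\kappa s^2-p$. Set $Y=y\,\ein_r$, and let $\beta$ and $Y$ vanish
at the poles. Away from the poles,
\begin{equation}\label{eq:dY}
\dif Y(\ein_t)=(2\kappa s^2-p)\,\ein_r,\qquad \dif Y(\ein_\psi)=q\,\ein_\varphi .
\end{equation}
By~\eqref{eq:pq} we have $|Y|\le Ss$ and $|\dif Y|\le2\kappa s^2+2S$. Hence
Lemma~\ref{lem:null} applies to $\beta$ and $Y$.

\emph{The energy identity.} Let $\m\in\cA_{-1}$. Where $\m\ne\pm\ein_3$, let $B$
be the matrix of $D\m$ and evaluate the coefficients and $J$ at $\m(x)$. Then
$j_{\m}=\det B$ and $-2m'\cdot\nabla m_3=2s^2B_{11}$, and~\eqref{eq:dY} gives
$\Div(Y\circ\m)=(2\kappa s^2-p)B_{11}+qB_{22}$. Let $\cR_{\m}$ be the energy
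density minus $\Div(Y\circ\m)+\beta(\m)j_{\m}$. Using
$S^2=a^2+b^2+2\beta ab$, we find
\begin{align*}
\cR_{\m}&=\tfrac12|B|^2+\tfrac12S^2+pB_{11}-qB_{22}-\beta\det B\\
&=\tfrac12|B-J|^2-\beta\det(B-J)\ \ge\ \tfrac12(1-|\beta|)\,|B-J|^2 .
\end{align*}
Almost everywhere on the remaining set, $\cR_{\m}=W(\m)$. This equals $0$ where
$\m=\ein_3$ and $2h$ where $\m=-\ein_3$. By Lemma~\ref{lem:null},
\[
E(\m)=-\int_{\Sph}\beta\,\omega+\int_{\R^2}\cR_{\m}\dd x .
\]
Since $\cR_{\m}\ge0$ and $\cR_{\M}=0$ almost everywhere, $E(\m)\ge E(\M)$.

\emph{Equality.} Translates of $\M$ have the energy and degree of $\M$.
Conversely, let $E(\m)=E(\M)$. Then $\{\m=-\ein_3\}$ is a null set, and
$D\m=D\M(X(\m))$ almost everywhere on $U=\{\m\ne\ein_3\}$. So $D\m$ is bounded,
and we may take $\m$ to be Lipschitz. The set $U$ is then open, and it is
nonempty because $Q(\m)\ne0$. On $U$ the chain rule gives $D(X\circ\m)=I$ almost
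everywhere. Hence, on a component $U_0$ of $U$, we have $\m=\M(\cdot-x_0)$ for
some $x_0$. By continuity this persists on $\p U_0$, where $\m=\ein_3$. As $\M$
omits $\ein_3$, the boundary is empty and $U_0=\R^2$.
\end{proof}

\section{The three barriers}\label{sec:barriers}

We say that a regular solution \emph{descends} on $(0,T)$, where
$0<T\le\infty$, if $\theta>0$ and $\theta'<0$ there. It \emph{descends to zero}
if in addition $\theta(r)\to0$ as $r\to T$. For $T=\infty$ this means that
$\theta$ is a profile. For $T<\infty$ we call $\theta$ an \emph{overshoot}. In
that case $a(T)>0$, since otherwise uniqueness for~\eqref{eq:ode} would give
$\theta\equiv0$.

The inequalities~\eqref{eq:triangle} express the positivity of
\[
P_1=S-a+b,\qquad P_2=S+a-b,\qquad P_3=a+b-S .
\]
One computation covers all three. Let $P=a+\sigma b+\tau S$ with
$\sigma,\tau\in\{\pm1\}$. By~\eqref{eq:system},
\[
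rP'=-(1+\sigma c)(P-\tau S)+2\kappa s^2+\tau rs\dot S\,(P-\sigma b).
\]
Since $rb=s$ and $1+\sigma c=s^2/(1-\sigma c)$, this reads
\[
rP'=(\tau rs\dot S-1-\sigma c)P+s^2\big(2\kappa+\tau k_\sigma(c)\big),
\qquad k_\sigma(\xi)=\frac{S(\xi)}{1-\sigma\xi}-\sigma\dot S(\xi).
\]
Thus, wherever $0<\theta<\pi$,
\begin{equation}\label{eq:P}
rP_j'=\lambda_jP_j+s^2g_j(c),\qquad
\begin{aligned}
\lambda_1&=-rs\dot S-1+c, &\quad g_1&=k_--2\kappa,\\
\lambda_2&=\phantom{-}rs\dot S-1+c, & g_2&=k_-+2\kappa,\\
\lambda_3&=-rs\dot S-1-c, & g_3&=2\kappa-k_+ .
\end{aligned}
\end{equation}
The concave function $S$ lies below its tangent lines, so
$S(\xi)+(\sigma-\xi)\dot S(\xi)\ge S(\sigma)\ge0$. Hence
\[
\sigma\dot k_\sigma=\frac{S+(\sigma-\xi)\dot S}{(1-\sigma\xi)^2}-\ddot S>0
\qquad\text{on }(-1,1),
\]
and each $g_j$ is strictly decreasing. Moreover,
$k_+(-1)=(3h-A)/(2\sqrt h)$, so the second condition in~\eqref{eq:range} gives
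\begin{equation}\label{eq:g3}
g_3<0\qquad\text{on }(-1,1).
\end{equation}
It follows that a triangle inequality which fails once is never restored.

\begin{lemma}\label{lem:noreturn}
Let $\theta$ descend on $(0,T)$. If $P_j(r_0)\le0$ for some $j$ and some
$r_0\in(0,T)$, then $g_j(c)<0$ and $P_j<0$ on $(r_0,T)$.
\end{lemma}

\begin{proof}
For $j=3$ the first claim is~\eqref{eq:g3}. For $j=1,2$ we have
$P_j\to2\sqrt h>0$ as $r\to0$, so $P_j$ has a first zero $r_1\le r_0$. There
$P_j'\le0$, and hence $g_j(c)\le0$. Since $c$ increases strictly, $g_j(c)<0$ on
$(r_1,T)$. In all cases $rP_j'<\lambda_jP_j$ on $(r_0,T)$, and an integrating
factor gives $P_j<0$.
\end{proof}

\begin{proposition}\label{prop:barriers}
Let $\theta$ descend to zero on $(0,T)$. Then $P_2>0$ and $P_3>0$ on $(0,T)$,
that is, $a>|S-b|$. If $T=\infty$, then also $P_1>0$.
\end{proposition}

\begin{proof}
If $T<\infty$, then $P_2,P_3\to a(T)>0$ as $r\to T$, and
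Lemma~\ref{lem:noreturn} gives the claim.

Let $T=\infty$. As $r\to\infty$ we have $s/S\to1/\sqrt{h+A}$, so
$b/S\to0$ and $-s\dot S\to\sqrt{h+A}$. In particular $\lambda_1,\lambda_3>0$ for
large $r$. Suppose that $P_j(r_0)\le0$ with $j=1$ or $j=3$. By
Lemma~\ref{lem:noreturn} and~\eqref{eq:P}, $P_j$ is eventually negative and
decreasing, so $P_j\le-\delta<0$ for large $r$. For $j=1$ this gives
$-\theta'\ge\delta$, which contradicts $\theta>0$. For $j=3$ it gives
$S\ge\delta$, which contradicts $\theta\to0$. Finally,
$P_2=P_3+2(S-b)$ is positive for large $r$, and hence everywhere by
Lemma~\ref{lem:noreturn}.
\end{proof}

\section{Existence of the profile}\label{sec:profile}

\subsection{Regular solutions}
In the following standard lemma, all four parameters may take any real values.

\begin{lemma}\label{lem:ivp}
For each $(\alpha,\kappa,h,A)\in\R^4$, equation~\eqref{eq:ode} has a unique
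solution $\theta_\alpha$ on $(0,\infty)$ that has the form $\pi-rw(r^2)$ near
$r=0$, with $w$ analytic at $0$ and $w(0)=\alpha$. This solution is regular. It
depends continuously on $(\alpha,\kappa,h,A)$ in $C^1([0,R])$ for every
$R<\infty$.
\end{lemma}

\begin{proof}
With $\zeta=r^2$, the equation becomes
$4(\zeta w)_{\zeta\zeta}=\Psi(\zeta,w)$, where
\[
\Psi(r^2,w)=\frac{\sin(2rw)-2rw}{2r^3}+2\kappa\frac{\sin^2(rw)}{r^2}
-\frac{\sin(rw)}{r}\big(h-A\cos(rw)\big)
\]
is entire in $(\zeta,w,\kappa,h,A)$. Together with $w(0)=\alpha$, this is
equivalent to
\[
w(\zeta)=\alpha+\frac\zeta4\int_0^1(1-\mu)\,\Psi\big(\mu\zeta,w(\mu\zeta)\big)\dd\mu .
\]
Let all parameters have modulus at most $K$. Consider the holomorphic functions
on $\{|\zeta|<\delta\}$ that are real on the real axis and bounded by $K+1$. For
every small $\delta$, the right-hand side is a contraction of this set in the
supremum norm, uniformly in the parameters. This gives existence, uniqueness
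and, by Cauchy's estimates, continuous dependence in $C^1$ near $r=0$. For $r$
in a compact subset of $(0,\infty)$, equation~\eqref{eq:ode} is globally
Lipschitz in $(\theta,\theta')$, so these properties extend to all $r$. Finally,
$\M=(x\sin(rw)/r,\,-\cos(rw))$ is smooth at the origin, because $\sin(rw)/r$ and
$\cos(rw)$ are analytic in $r^2$.
\end{proof}

\subsection{The limit of overshoots}
Let $\cO$ be the set of $\alpha>0$ for which $\theta_\alpha$ is an overshoot.
Equivalently, $\alpha\in\cO$ if for some $R$ we have $\theta_\alpha'<0$ on
$[0,R]$ and $\theta_\alpha(R)<0$. By Lemma~\ref{lem:ivp}, $\cO$ is open.

\begin{lemma}\label{lem:overshoot}
The set $\cO$ is nonempty.
\end{lemma}

\begin{proof}
The function $\varrho\mapsto\theta_\alpha(\varrho/\alpha)$ is the solution of
Lemma~\ref{lem:ivp} with parameters
$(1,\kappa/\alpha,h/\alpha^2,A/\alpha^2)$. As in \cite[Section~4.3]{Li}, we let
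$\alpha\to\infty$. The rescaled solution converges in $C^1([0,L])$, for each
fixed $L$, to the Belavin--Polyakov profile~\cite{BP}
\[
\Theta(\varrho)=\pi-2\arctan\frac\varrho2,\qquad
-\varrho\,\Theta'=\sin\Theta=\frac{4\varrho}{4+\varrho^2}.
\]
So, for large $\alpha$, the solution $\theta_\alpha$ descends on an interval
containing $r_0=L/\alpha$. Moreover, $ra$ and $rb$ converge to $\sin\Theta$
uniformly in $\varrho=\alpha r\in(0,L]$. Integrating~\eqref{eq:pohozaev} over
$(0,r_0)$ and multiplying by $\alpha$ gives
\[
L\,r_0(a+b)(a-b)\big|_{r=r_0}\longrightarrow4\kappa\int_0^L\sin^3\Theta\dd\varrho .
\]
Since $L\sin\Theta(L)<4$, it follows that
\[
\lim_{\alpha\to\infty}(a-b)(r_0)
=\frac{2\kappa}{L\sin\Theta(L)}\int_0^L\sin^3\Theta\dd\varrho
>\frac\kappa2\int_0^L\sin^3\Theta\dd\varrho .
\]
The last expression is positive and increases with $L$, while
$S(\cos\Theta(L))\to0$ as $L\to\infty$. We can therefore fix $L$, and then
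$\alpha$, so that $P_1(r_0)<0$.

Let $(0,T)$ be the maximal interval on which $\theta_\alpha$ descends. By
Lemma~\ref{lem:noreturn}, $a>S\ge\theta_\alpha/C$ on $(r_0,T)$. If
$\theta_\alpha$ had a positive limit at $T$, then $a$ would be bounded away from
zero on $(r_0,T)$. This is impossible for $T=\infty$, and it contradicts
maximality for $T<\infty$. So $\theta_\alpha$ descends to zero. Since
$P_1(r_0)<0$, Proposition~\ref{prop:barriers} shows that $T<\infty$.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $\alpha_*=\inf\cO$. Then $\theta_{\alpha_*}$ is a profile.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:barriers}, every overshoot has $P_3>0$ near $r=0$, and
hence $\alpha\ge\sqrt h$. Thus $\alpha_*>0$, and $\alpha_*\notin\cO$ because
$\cO$ is open. Write $\theta=\theta_{\alpha_*}$, and let $(0,T)$ be the maximal
interval on which $\theta>0$. Choose $\alpha_k\in\cO$ with
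$\alpha_k\to\alpha_*$. For each $R<T$ and all large $k$, the overshoot
$\theta_{\alpha_k}$ is positive on $[0,R]$, so Proposition~\ref{prop:barriers}
applies to it there. In the limit,
\begin{equation}\label{eq:limit}
a\ge|S-b|\qquad\text{on }(0,T).
\end{equation}
In particular $0<\theta<\pi$ and $P_3\ge0$ on $(0,T)$. A zero of $a$ would be a
zero of $P_3$ by~\eqref{eq:limit}. There $P_3'<0$ by~\eqref{eq:P}
and~\eqref{eq:g3}, which is incompatible with $P_3\ge0$. Hence $\theta$ descends
on $(0,T)$. Since $\theta$ is not an overshoot, $T=\infty$. Finally,
\eqref{eq:limit} gives $-\theta'\ge(1/C-1/r)\theta$, so $\theta(\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A profile exists by Proposition~\ref{prop:existence}. By
Proposition~\ref{prop:barriers}, every profile satisfies~\eqref{eq:triangle}.
So, by Proposition~\ref{prop:calibration}, its map $\M$ lies in $\cA_{-1}$ and
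the minimizers are exactly the translates of $\M$. The translation is unique,
because $\M$ takes the value $-\ein_3$ only at the origin. If there are two
profiles, then both maps are minimizers, and hence translates of each other.
Both equal $-\ein_3$ at the origin, so the maps coincide, and so do the
profiles.
\end{proof}

\section{A larger parameter range}\label{sec:larger}

Assume now that $h+A>0$ and $0<\kappa\le\sqrt h$. Apart from the positivity of
$h$ and $h+A$, condition~\eqref{eq:range} was used only through~\eqref{eq:g3}.
That inequality still holds near $\xi=1$, where $k_+\to\infty$. For a profile,
the proof of Proposition~\ref{prop:barriers} therefore still gives $P_3>0$ for
large $r$, and $P_1,P_2>0$ everywhere. The next lemma supplies what is missing.
The inequality $a\ge b$ was proved for radial solutions in smaller parameter
ranges in~\cite{LM,IS}.

\begin{lemma}\label{lem:larger}
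If $\theta$ descends to zero on $(0,T)$, then $a\ge b$ and $a>|S-b|$ on $(0,T)$.
\end{lemma}

\begin{proof}
Put $u=1-c$ and $V=a-b$. Then $V>0$ near $T$. This is clear for $T<\infty$, and
for $T=\infty$ it follows from $V=P_3+S-2b$. By~\eqref{eq:system},
\[
rV'=-uV+s^2\phi,\qquad
\phi=2\kappa-\Big(\frac{h+A}{u}-A\Big)\frac ub,\qquad
r\Big(\frac bu\Big)'=\frac Vu .
\]
Suppose that $V<0$ on a maximal interval $(r_1,r_2)$. Then $0\le r_1<r_2<T$, and
$V$ tends to zero at both ends. There are points arbitrarily close to $r_1$ at
which $V'<0$, and hence $\phi<0$. On $(r_1,r_2)$ both $(h+A)/u-A$ and $u/b$
increase, so $\phi$ stays negative once it is negative. Thus $rV'<-uV$ on
$(r_1,r_2)$, and $V$ cannot return to zero at $r_2$. This proves $V\ge0$.

Next, $S^2=hu^2+(h+A)s^2$, so $S>\kappa u$. By~\eqref{eq:system}, the function
$N=a^2-b^2-S^2+2\kappa ub$ satisfies
\[
rN'=-2V\,(a+b-\kappa u).
\]
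We claim that $N>0$ near $T$. If $T<\infty$, then $N\to a(T)^2$. If $T=\infty$,
then $N\to0$ because $a<S+b\to0$, and $N'<0$ for large $r$ because $V>0$ and
$a+b>S$ there. Wherever $N>0$ we have $a^2>(b-\kappa u)^2$, so $a+b>\kappa u$
and $N'\le0$. Positivity of $N$ therefore propagates backwards to all of
$(0,T)$. It gives $a^2>b^2+S^2-2\kappa ub>(S-b)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:larger}]
By Lemma~\ref{lem:larger} and the discussion before it,
Proposition~\ref{prop:barriers} remains true. The only other use
of~\eqref{eq:g3} was to show $a>0$ in Proposition~\ref{prop:existence}. This now
follows by passing to the limit in $a\ge b$, since $b>0$ on $(0,T)$. The rest of
the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\end{document}
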